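# The exact competitive ratio of random-order uniform facility location on prescribed sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time 3-competitive algorithm for online metric facility location in random order, with prescribed sites and a common opening cost. This matches the lower bound of Peng and Tang, so the optimal ratio is exactly 3. For arbitrary opening costs we improve the ratio from 4.2674 to 3.402, and we attain the optimal ratio $3+o(1)$ when the optimal clusters are large. For the classical model, where every point can be opened at the same cost, we show that no algorithm is 2-competitive.

## 1. Introduction

An algorithm is given a metric $d$, a finite set $\mathcal F$ of sites with opening costs $f_y>0$, and an integer $n$. An adversary fixes a multiset of $n$ requests, which arrive in uniformly random order. At each arrival the algorithm may open sites, and it must then connect the request to an open site. All decisions are irrevocable. The cost ALG is the total opening cost plus the total connection distance. The algorithm is *$\alpha$-competitive* if $\mathbb E[\mathrm{ALG}]\le\alpha\,\mathrm{OPT}$ on every instance, where OPT is the offline optimum.

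Meyerson [1] introduced the problem and proved ratios 8 for uniform costs and 33 for arbitrary costs. In adversarial order the optimal ratio is $\Theta(\log n/\log\log n)$ [2], and the order of growth is also known for batched random arrivals [7]. In random order the question is the best constant. It has been studied in three models.

* **Classical model** (every point is a site, equal costs). Kaplan, Naori and Raz [3] proved an upper bound of 3 and a lower bound of 2. Huang and Jiang [4] improved the upper bound to 2.42.
* **Prescribed sites, equal costs.** Li, Miao, Wu and Xu [5] obtained 8, and Peng and Tang [6] obtained 3.2805.
* **Arbitrary costs.** Peng and Tang [6] obtained 4.2674.

We use one result from this literature.

**Lower bound [6, Theorem 5.1].** For every $n\ge2$ and every randomized algorithm, there is an instance with prescribed equal-cost sites and $n$ requests on which $\mathbb E[\mathrm{ALG}]\ge\frac{3n}{n+3}\mathrm{OPT}$. In this instance a single facility is optimal.

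To our knowledge, the optimal ratio was not known in any of the three models. We determine it in the second.

**Theorem 1.** For prescribed sites with equal opening costs, there is a randomized polynomial-time 3-competitive algorithm. Hence the optimal competitive ratio is exactly 3.

**Theorem 2.** For arbitrary opening costs:

(a) There is a randomized polynomial-time 3.402-competitive algorithm.

(b) For every $K\ge2$ there is a randomized algorithm, not necessarily polynomial-time, with ratio $3+O(K^{-1/4})$ on instances having an optimal solution in which every open facility serves at least $K$ requests. No ratio below 3 is possible on this class.

**Theorem 3.** In the classical model, every randomized algorithm has competitive ratio greater than $2.0001$. This holds even for i.i.d. requests from a known distribution.

| Model | Previous bounds | This paper |
|---|---|---|
| Prescribed sites, equal costs | $[3,\ 3.2805]$ | **exactly 3** |
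| Arbitrary costs | $[3,\ 4.2674]$ | $[3,\ \mathbf{3.402}]$ |
| Classical | $[2,\ 2.42]$ | $[\mathbf{2.0001},\ 2.42]$ |

The exact ratios in the last two rows remain open. As in [4, 6], our algorithms know $n$. The algorithms giving the previous upper bounds in the table are deterministic, whereas ours are randomized.

**Idea of Theorem 1.** Take the opening cost to be about 1. Suppose a request arrives at time $t\in[0,1]$, at distance $a$ from the nearest site and $D$ from the nearest open site. Our base rule opens the nearest site if
$$D\ge 3a+2t.$$
To see where the constants come from, consider a star of radius $r$ in which each leaf has a private site at distance $a\le r$. After one private site opens, a new leaf has $D=2r+a$, so it opens its own site with probability $r-a$. Its expected cost is therefore at most $3r$.

In general, our analysis charges this rule three times the optimal connection cost, plus about $3+\frac18$ per optimal facility. The second term can be nearly tight only if many requests each overpay by a tiny amount. Such overpayments can be learned from a small sample, and one extra round of openings removes enough of them to reach 3.

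Cluster-by-cluster charging is due to Meyerson [1], and arrival-time cutoffs are due to Huang and Jiang [4]. Separating out the openings that connection costs can pay for is in the spirit of [3, 4]. The factor 3 in the rule echoes the three-hop argument of Jain and Vazirani [8].

## 2. Conventions

The algorithm draws $n$ independent uniform numbers from $[0,1]$ and gives the $i$-th smallest to the $i$-th arrival. The requests $u$ then have **independent uniform arrival times** $t_u$. We ignore events of probability zero, set $d(u,\varnothing)=\infty$, and write $x^+=\max\{x,0\}$.

Fix an optimal solution. A *cluster* $C$ is the set of requests served by one of its facilities $c$. For $u\in C$ put $r_u=d(u,c)$, and let $R_C=\sum_{u\in C}r_u$. Thus $\mathrm{OPT}=\sum_C(f_c+R_C)$.

## 3. Proof of Theorem 1

### 3.1 The algorithm

Rescale costs and distances so that the opening cost is $0.995$. Put
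$$\varepsilon=10^{-3},\qquad \sigma=10^{-4},\qquad h=\varepsilon\sigma=10^{-7}.$$
Let $y_u$ be a fixed nearest site to $u$, and let $a_u=d(u,y_u)$. Note that $a_u\le r_u$.

**Base rule.** Let $O(t)$ be the set of sites opened by the base rule strictly before time $t$, and let $D_u(t)=d(u,O(t))$. Request $u$ *fires*, and opens $y_u$, if
$$D_u(t_u)\ge 3a_u+2t_u .$$

**Repair step.** Put $b_u=D_u(\sigma)-3a_u$. Call $u$ *light* if $t_u>\sigma$ and $0<b_u<2h$. Light requests do not fire, because $h<\sigma$. Split $(\sigma,1]$ into consecutive intervals $I_1,I_2,I_3$ with lengths in the ratio $1:1:98$.

1. Each light request $u$ arriving in $I_1$ is *nominated* independently with probability $1000\,b_u$. Let $Q$ be the set of nominees.
2. For light $u$ and $B\subseteq Q$, define
$$\operatorname{gain}_u(B)=\max_{v\in B}\min\{b_u,\ (D_u(\sigma)-d(u,y_v))^+\},$$
with $\operatorname{gain}_u(\varnothing)=0$. Let $G_j(B)$ be the sum of $\operatorname{gain}_u(B)$ over the light requests arriving in $I_j$.
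3. At the end of $I_2$, start with $A=\varnothing$. While adding some nominee to $A$ increases $90\,G_2(A)$ by at least $5/4$, add it. Then open $y_v$ for every $v\in A$.

Every request connects to its nearest open site. The base rule ignores the sites opened by the repair step. The algorithm is online and runs in polynomial time.

### 3.2 Accounting

Let $Z$ be the number of requests that fire. Put $\gamma_u=\operatorname{gain}_u(A)$ if $u$ is light and arrives in $I_3$, and $\gamma_u=0$ otherwise. Thus $0\le\gamma_u<2h$. Define the charge
$$\chi_u=\mathbf 1[u\text{ fires}]+(\text{connection cost of }u)+\gamma_u .$$
Then
$$\mathrm{ALG}\le\sum_u\chi_u-0.005Z-\bigl(G_3(A)-|A|\bigr).\tag{1}$$
If $u$ fires, then $\chi_u=1+a_u$. If $u$ does not fire, then
$$\chi_u\le D_u(t_u)+\gamma_u,\qquad\text{and also}\quad \chi_u\le D_u(\sigma)\ \text{ if }t_u>\sigma.\tag{2}$$

We use two kinds of threshold times.

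**Deleting one request.** Run the base rule without $u$, keeping all other arrival times. In that run, the times $t\in[0,1]$ with $D_u(t)\ge3a_u+2t$ form an initial interval. Let $\tau_u$ be its right endpoint. It does not depend on $t_u$.

The two runs agree until $u$ arrives, so $u$ fires exactly when $t_u<\tau_u$. Distances to the open set never increase. Hence
$$\mathbb EZ=\sum_u\mathbb E\tau_u,\qquad\text{and}\qquad D_u(t_u)\ge3a_u+2\tau_u\ \text{ if $u$ fires}.\tag{3}$$

**Deleting a cluster.** For $u\in C$, define $\theta_u$ in the same way from the run without all of $C$. Condition on the arrival times outside $C$, which fixes every $\theta_u$.

A request that does not fire has no effect on the base rule. So the first request of $C$ to fire is the earliest $u$ with $t_u<\theta_u$. Call it $p$, and put $s=t_p$. If there is none, put $s=1$. The actual run and the run without $C$ have the same set $O(t)$ for $t\le s$.

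Call $u\in C$ *expired* if $\theta_u<s$, and *live* if $\theta_u>s$. We record two facts.

* Request $u$ is expired exactly when $t_v>\min\{\theta_u,\theta_v\}$ for all $v\in C$. In that case $D_u(t)<3a_u+2t$ for $t\in(\theta_u,s]$. By monotonicity,
$$D_u(t)\le3a_u+2\theta_u\quad\text{for all }t>\theta_u.\tag{4}$$
Since $t_u>\theta_u$, an expired request does not fire.
* Given $s<1$, the live set is determined and $p$ is uniform on it. Indeed, if $\nu$ requests are live, each of them fires first at time $s$ with density $(1-s)^{\nu-1}\prod_{v\text{ expired}}(1-\theta_v)$. Given also $p$, the other times in $C$ are independent, and those of live requests are uniform on $(s,1]$.

Finally, let
$$X_C=\sum_{u\in C\text{ light}}(D_u(\sigma)-3r_u)^+ .$$
The theorem follows from three lemmas.

**Lemma 4 (live requests).** For each cluster $C$,
$$\mathbb E\sum_{u\in C\text{ live}}(\chi_u-3r_u)\le\tfrac98+\varepsilon\sum_{u\in C}\mathbb E\tau_u .$$

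**Lemma 5 (expired requests).** For each cluster $C$,
$$\mathbb E\sum_{u\in C\text{ expired}}(\chi_u-3r_u)\le1.85+\tfrac16\,\mathbb E\bigl(X_C-\tfrac32\bigr)^+ .$$

**Lemma 6 (repair).**
$$\mathbb E\bigl[G_3(A)-|A|\bigr]\ge\tfrac16\sum_C\mathbb E\bigl(X_C-\tfrac32\bigr)^+-0.003\,\mathbb EZ .$$

Substitute these bounds into (1). The terms involving $X_C$ cancel. By (3), the coefficient of $\mathbb EZ$ is $0.001+0.003-0.005<0$. Therefore
$$\mathbb E[\mathrm{ALG}]\le\sum_C(2.975+3R_C)\le3\sum_C(0.995+R_C)=3\,\mathrm{OPT}.$$

### 3.3 Proof of Lemma 4

If no request of $C$ fires, none is live. Otherwise, condition on the times outside $C$, on $s$, and on $p$. Let $\nu$ be the number of live requests, and put
$$\delta_u=r_u+a_u,\qquad g_u=r_u-a_u\ge0,\qquad \Delta(t)=d(c,O(t)).$$
We always have $D_u(t)\le r_u+\Delta(t)$. Once $u$ has fired, $\Delta(t)\le\delta_u$.

For live $u\ne p$, put $z_u=(\tau_u-g_u-\varepsilon\tau_u)^+$. Call $u$ *improving* if
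$$g_u+\varepsilon\tau_u<t_u<\tau_u .$$
An improving request fires, so (3) gives
$$\Delta(t_u)\ge3a_u-r_u+2\tau_u=\delta_u+2z_u+2\varepsilon\tau_u .$$
Thus $\delta_u<\delta_p$, and the firing of $u$ lowers $\Delta$ by at least $2z_u+2\varepsilon\tau_u$. It follows that for $t>s$,
$$\Delta(t)\le\delta_p-\sum_{u\text{ improving},\ t_u<t}(2z_u+2\varepsilon\tau_u).\tag{5}$$

For live $v\ne p$, let $K_v$ be the sum of $2z_u$ over improving $u$ with $t_u<t_v$. We claim that
$$\chi_v\le r_v+\delta_p-K_v+\mathbf 1[v\text{ fires}]\,(1-2\tau_v).\tag{6}$$
If $v$ fires, then $a_v\le D_v(t_v)-2\tau_v$ by (3), and (5) gives the claim. If $v$ does not fire and $\gamma_v=0$, use (2) and (5).

Now suppose $\gamma_v>0$, so that $v$ is light. Then $s<\sigma$, since otherwise $\theta_v>s\ge\sigma$ would give $b_v\ge2\sigma$. There are two cases.

* If every improving request before $v$ arrives before time $\sigma$, use $\chi_v\le D_v(\sigma)$ and (5) at time $\sigma$.
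* Otherwise, one of them has $\tau_u\ge\sigma$. Its term $2\varepsilon\tau_u$ in (5) is at least $2h>\gamma_v$, so $\chi_v\le D_v(t_v)+\gamma_v$ suffices.

This proves (6). Also $\chi_p\le1+r_p+\delta_p$. Summing over the live requests gives
$$\sum_{v\text{ live}}\chi_v\le1+\sum_{v\text{ live}}(r_v+\delta_p)+\sum_{v\ne p\text{ live}}\mathbf 1[t_v\le g_v+\varepsilon\tau_v]+\sum_{u\text{ improving}}\xi_u,\tag{7}$$
where
$$\xi_u=1-2\tau_u-2z_u\,\#\{v\text{ live}:t_v>t_u\}.$$

Given all other times, $\tau_v$ is fixed and $t_v$ is uniform on $(s,1]$. So the indicator in (7) has conditional expectation at most $g_v+\varepsilon\tau_v$. Recall that $p$ is uniform on the live set, and note that $r_v+\delta_v+g_v=3r_v$. After averaging over $p$, the first two sums in (7) therefore contribute at most $\sum_{v\text{ live}}(3r_v+\varepsilon\tau_v)$ in expectation.

It remains to bound the expectation of the last sum by $1/8$. We have $\xi_u\le0$ when $\tau_u\ge\frac12$, so we may assume $s<\frac12$. Let
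$$N_u=1+\#\{v\text{ live},\ v\notin\{p,u\}:t_v>\tfrac12\}.$$
If $u$ is improving and $\tau_u<\frac12$, then $t_u<\frac12$ and $\tau_u\ge z_u$. So in all cases an improving $u$ has $\xi_u\le(1-2z_uN_u)^+$.

Neither $z_u$ nor $N_u$ depends on $t_u$. Given the other times, $u$ is improving with probability at most $z_u/(1-s)$. Its expected contribution is therefore at most
$$\frac{\mathbb E[z_u(1-2z_uN_u)^+]}{1-s}\le\frac{\mathbb E[1/N_u]}{8(1-s)}\le\frac1{4(\nu-1)} .$$
For the last step, $N_u-1$ is binomial with parameters $\nu-2$ and $q=\frac1{2(1-s)}$, so $\mathbb E[1/N_u]\le\frac1{(\nu-1)q}$.

Only requests with $\delta_u<\delta_p$ can be improving. On average over $p$ there are at most $(\nu-1)/2$ of them, so the total is at most $1/8$. ∎

### 3.4 Proof of Lemma 5

We first prove an elementary inequality.

**Claim.** Let $\theta_1,\dots,\theta_j\in[h,1]$ and $H(t)=\sum_i\min\{t,\theta_i\}$. Then
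$$\sum_i\theta_ie^{-H(\theta_i)}\le1-\frac4{8+\ln(1/h)}<0.835 .\tag{8}$$

*Proof.* Put $\varphi=e^{-H/2}$ and $\Lambda=\ln(1/h)<16.2$. We have $\theta e^{-H(\theta)}=\int_0^\theta(1-tH')e^{-H}dt$, and $H'(t)=\#\{i:\theta_i>t\}$. Hence the left side of (8) equals
$$\int_0^1H'(1-tH')e^{-H}dt=1-\varphi(1)^2-4\int_0^1t\,\varphi'(t)^2dt .$$
On $[0,h]$ we have $tH'=H$. With $x=H(h)$, the inequality $e^{x/2}\ge1+x/2$ gives
$$4\int_0^ht\,\varphi'^2dt=1-(1+x)e^{-x}\ge(1-\varphi(h))^2 .$$
On $[h,1]$, Cauchy–Schwarz gives $4\int_h^1t\,\varphi'^2dt\ge\frac4\Lambda(\varphi(h)-\varphi(1))^2$. A second application of Cauchy–Schwarz gives
$$(1-\varphi(h))^2+\tfrac4\Lambda(\varphi(h)-\varphi(1))^2+\varphi(1)^2\ge\frac1{2+\Lambda/4},$$
which proves the claim. ∎

Condition on the times outside $C$. Call $u\in C$ *short* if $\theta_u<h$, and *long* otherwise. Let $L=\sum_{u\text{ short}}\theta_u$.

Every expired request satisfies
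$$\chi_u\le3a_u+2\theta_u\le3r_u+2\theta_u.\tag{9}$$
If $\gamma_u=0$, this follows from (2) and (4). If $\gamma_u>0$, then $\chi_u\le D_u(\sigma)$. In that case use (4) if $u$ is short, and $b_u<2h\le2\theta_u$ if $u$ is long.

**Long requests.** Form $H$ from the thresholds of the long requests. A long request $u$ is expired with probability
$$\prod_{v\in C}(1-\min\{\theta_u,\theta_v\})\le e^{-L-H(\theta_u)}.$$
By (8) and (9), the long requests contribute at most $1.67e^{-L}$ to the left side of the lemma.

**Short requests.** With sums over the short expired requests, put
$$W=\sum(\chi_u-3r_u)^+,\qquad Y=\sum2\theta_u,\qquad Y'=\sum2\theta_u\mathbf 1[t_u\le\sigma].$$
Then $W\le Y$ by (9).

We also have $W\le X_C+Y'$. Indeed, suppose a short expired $u$ has $t_u>\sigma$ and $\chi_u>3r_u$. By (2) and (4),
$$3a_u<\chi_u\le D_u(\sigma)<3a_u+2h.$$
So $u$ is light, and its term in $W$ is at most its term in $X_C$.

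The function $\psi(x)=x-\frac16(x-\frac32)^+$ is increasing. Hence
$$W-\tfrac16\bigl(X_C-\tfrac32\bigr)^+\le\psi(W)+\tfrac16Y'\le\psi(Y)+\tfrac16Y' .$$

List the short requests by increasing $\theta_u$. The expired ones form a prefix of this list, and $Y\le2L$. For $0\le x<2L$, take the shortest prefix with $\sum2\theta_u>x$. If $Y>x$, then every member of this prefix has $t_u>\theta_u$. Thus $\Pr[Y>x]\le e^{-x/2}$, and
$$\mathbb E\psi(Y)\le\int_0^{2L}\psi'(x)e^{-x/2}dx=2(1-e^{-L})-\tfrac13\bigl(e^{-3/4}-e^{-L}\bigr)^+ .$$
Given that $u$ is expired, $t_u$ is uniform on $(\theta_u,1]$. So $\mathbb EY'\le\sigma\,\mathbb EY\le2\sigma$.

Combining the long and short requests, the left side of the lemma minus $\frac16\mathbb E(X_C-\frac32)^+$ is at most
$$2-0.33e^{-L}-\tfrac13\bigl(e^{-3/4}-e^{-L}\bigr)^++\tfrac\sigma3\ \le\ 2-0.33e^{-3/4}+\tfrac\sigma3\ <\ 1.85 .$$
Here we used $e^{-3/4}>0.47$. ∎

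### 3.5 Proof of Lemma 6

Given the history up to time $\sigma$, the light requests and the numbers $b_u$ and $X_C$ are fixed. The light requests independently fall in $I_1,I_2,I_3$ with probabilities $0.01$, $0.01$, $0.98$. Each is a nominee with probability $10b_u$.

**There are few nominees.** A light request $u$ arrives after time $\sigma$, so deleting it does not change the run up to that time. At time $t=b_u/2<\sigma$ we have $D_u(t)\ge D_u(\sigma)=3a_u+2t$. Hence $b_u\le2\tau_u$, and (3) gives
$$\mathbb E|Q|\le20\,\mathbb EZ.\tag{10}$$

**The sample predicts the future gain.** This is the standard exponential-moment bound for a finite class. Condition on the history through $I_1$, including $Q$. Each remaining light request independently falls in $I_2$ with probability $1/99$, and otherwise in $I_3$.

The convex function $\frac1{99}e^x+\frac{98}{99}e^{-x/90}$ equals 1 at $x=0$. It is below 1 at $x=0.1$, because $e^{0.1}-1<0.106<98(1-e^{-1/900})$. So it is at most 1 on $[0,0.1]$. All gains lie in $[0,2h]$, so for every $B\subseteq Q$,
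$$\mathbb E\exp\Bigl(\frac{G_2(B)-G_3(B)/90}{20h}\Bigr)\le1 .$$
Summing over the $2^{|Q|}$ subsets and applying Jensen's inequality gives
$$\mathbb E\max_{B\subseteq Q}\bigl(90G_2(B)-G_3(B)\bigr)\le1800\,h\,|Q|\ln2 .$$
Now remove the conditioning and use (10). Since $36000\,h\ln2<0.003$,
$$\mathbb EG_3(A)\ge90\,\mathbb EG_2(A)-0.003\,\mathbb EZ.\tag{11}$$

**The greedy choice is good on the sample.** The function $90G_2$ is monotone and submodular. By the stopping rule, $90G_2(A)\ge90G_2(B)-\frac54|B|$ for every $B\subseteq Q$. By the selection rule, $|A|\le\frac45\cdot90G_2(A)$. Therefore
$$90G_2(A)-|A|\ge\tfrac15\bigl(90G_2(B)-\tfrac54|B|\bigr)\quad\text{for all }B\subseteq Q.\tag{12}$$

**A good set $B$ exists.** Condition only on the history up to time $\sigma$. For each cluster with $X_C>\frac32$, order its light requests by increasing $r_u$. Put the first nominee in this order, if there is one, into $B$.

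Let $e_u=(D_u(\sigma)-3r_u)^+\le b_u$. If the chosen nominee $v$ precedes $u$, then
$$d(u,y_v)\le r_u+r_v+a_v\le3r_u,$$
so $\operatorname{gain}_u(B)\ge e_u$.

No nominee precedes $u$ with probability $\pi_u=\prod_{v\text{ before }u}(1-10b_v)$. This event is independent of $t_u$. Telescoping gives $\sum_ue_u\pi_u\le\sum_ub_u\pi_u\le0.1$. So the cluster contributes at least $0.01(X_C-0.1)$ to $\mathbb EG_2(B)$, and at most 1 to $|B|$. Its expected contribution to the right side of (12) is at least
$$\tfrac15(0.9X_C-1.34)\ge\tfrac16\bigl(X_C-\tfrac32\bigr).$$
Together with (11) and (12), this proves Lemma 6 and completes the proof of Theorem 1. ∎

## 4. Arbitrary opening costs: proof of Theorem 2

We use the penalized-distance rule of Peng and Tang [6], with continuous times and without their truncation of the penalty. The improvement in part (a) comes from a new analysis.

Fix $\mu\in(0,1]$ and put
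$$m_u(t)=\min_{y\in\mathcal F}\{d(u,y)+tf_y/\mu\}.$$
Let $D_u(t)$ be the distance from $u$ to the sites opened before time $t$. Request $u$ opens a minimizer for $m_u(t_u)$ if $D_u(t_u)\ge m_u(t_u)$. Whether or not it opens, its connection cost is at most $m_u(t_u)$.

The function $m_u$ is increasing and piecewise linear, and $|m_u(t)-m_v(t)|\le d(u,v)$. For almost every $t$, the minimizer has opening cost $\mu m_u'(t)$ and lies at distance $m_u(t)-tm_u'(t)$ from $u$.

Throughout this section, $C$ is a cluster with $k=|C|$, $f=f_c$ and $R=R_C$. For $u\in C$ we have $m_u(t)\le r_u+tf/\mu$.

### Part (a)

Condition on the times outside $C$. Let $p$ be the first request of $C$ to arrive, and let $T=t_p$. Then $p$ is uniform on $C$ and independent of $T$, and $T$ has density $k(1-t)^{k-1}$.

**The first request.** Let $\theta$ be the supremum of the times $t\le1$ with $D_p(t)\ge m_p(t)$ in the run without $C$. Put $M(t)=m_p(\min\{t,\theta\})$. Given $p$, this function does not depend on $T$.

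If $T<\theta$, then $p$ opens a site. If $T>\theta$, it does not, and $D_p(T)\le m_p(\theta)$. In both cases $p$ pays $\mu M'(T)$ for opening, and its connection cost $\ell$ satisfies
$$\ell\le M(T)-TM'(T)\le m_p(T).$$

**Later requests.** Given $p$ and $T$, any other $u\in C$ arrives at a uniform time $t\in(T,1]$. It has $D_u(t)\le B_u:=\ell+d(u,p)$. It opens a site only if $m_u(t)\le B_u$, and it then pays at most
$$m_u(t)+(\mu-t)m_u'(t)\le B_u+\mu(1-T)m_u'(t).$$
Integrating over $t$, its expected cost is at most
$$B_u+\mu(B_u-m_u(T))^+\le\ell+(1+\mu)d(u,p)+\mu\bigl(m_p(T)-m_u(T)\bigr).$$
This inequality uses $\ell\le m_p(T)$ and $m_u(T)\le m_p(T)+d(u,p)$.

Sum over $u$ and average over $p$. The terms $m_p(T)-m_u(T)$ cancel, and $\mathbb E\sum_ud(u,p)\le2R$. So the expected cost of the cluster is at most
$$2(1+\mu)R+\mathbb E\bigl[\mu M'(T)+k\bigl(M(T)-TM'(T)\bigr)\bigr].\tag{13}$$

**Averaging over $T$.** Given $p$, the expectation in (13) equals
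$$kM(0)+k\int_0^1M'(t)w(t)\,dt,\qquad w(t)=(1-t)^{k-1}\bigl(1+\mu-(k+1)t\bigr).$$
Let $t^*=\frac{1+\mu}{k+1}$. On $[0,t^*]$ the function $w$ decreases from $1+\mu$ to 0, and afterwards it is nonpositive. We have $M'\ge0$ and $0\le M(t)\le r_p+tf/\mu$. Integration by parts therefore gives
$$\int_0^1M'w\le\int_0^{t^*}(M-M(0))(-w')\le(1+\mu)(r_p-M(0))+\frac f\mu\int_0^{t^*}w .$$
Moreover,
$$\frac k\mu\int_0^{t^*}w=1+\Bigl(\frac{kt^*}\mu-1\Bigr)(1-t^*)^k\le1+\max_{x\ge0}\Bigl(\frac x\mu-1\Bigr)e^{-x}=1+\frac{e^{-1-\mu}}\mu .$$
Since $\mathbb E[kr_p]=R$, the bound (13) is at most
$$\Bigl(1+\frac{e^{-1-\mu}}\mu\Bigr)f+3(1+\mu)R .$$
Take $\mu=0.134$. As $e^{-1.134}<0.3218$, both coefficients are at most $3.402$. Summing over the clusters proves part (a). ∎

### Part (b)

The lower bound follows from the one-facility instances of [6] with $n\ge K$.

For the upper bound, put $\mu=K^{-1/4}$ and $\eta=\mu^2$. Run the rule above until time $\eta$. Then open a set $S$ minimizing
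$$\eta\sum_{y\in S}f_y+\sum_{v:\,t_v\le\eta}d(v,S).\tag{14}$$
Serve each later request in the cheapest immediate way. A later request $u\in C$ thus costs at most $\min\{d(u,S),\,f+r_u\}$.

**Before time $\eta$.** Fix $u\in C$. Let $p$ be the first request of $C\setminus\{u\}$, and put $B_u=r_u+2r_p+t_pf/\mu$. This quantity is independent of $t_u$, and $\sum_{u\in C}\mathbb EB_u=3R+f/\mu$.

Suppose $t_u\le\eta$. If $t_u<t_p$, then $m_u(t_u)\le B_u$. Otherwise $D_u(t_u)\le d(u,p)+m_p(t_p)\le B_u$. In both cases $u$ connects at cost at most $B_u$, and it opens a site only if $m_u(t_u)\le B_u$.

Integrating over $t_u$, its expected cost in this phase is at most $(\eta+\mu)\mathbb EB_u$. The total for $C$ is at most $(1+\mu)(f+3\mu R)$.

**From time $\eta$ on.** Let $V$ be the set of requests of $C$ that arrive by time $\eta$. Put
$$N=|V|,\qquad\rho=\sum_{v\in V}r_v,\qquad\alpha=\sum_{v\in V}d(v,S).$$
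Comparing $S$ with the optimal solution in (14) shows that charging $f+(\rho-\alpha)/\eta$ to each cluster pays for $S$. Adding $c$ to $S$ does not improve (14), so $0\le\alpha\le\rho+\eta f$.

If $N\ge1$, route each request through a uniformly chosen member of $V$. This gives $\sum_{u\in C}d(u,S)\le R+k(\rho+\alpha)/N$. The total charge to $C$ is then at most
$$f+R+\frac{2k\rho}N+(\rho+\eta f)\Bigl|\frac1\eta-\frac kN\Bigr| .$$
If $N=0$, the charge is at most $f+R+kf$. Since $\mathbb E[\rho\mid N]=NR/k$, the expected charge is at most
$$f+3R+R\,\mathbb E\Bigl|\frac N{\eta k}-1\Bigr|+f\,\mathbb E\Bigl[\frac{|N-\eta k|}N;\,N\ge1\Bigr]+kfe^{-\eta k}.$$

The variable $N$ is binomial with mean $\eta k\ge\sqrt K$ and variance at most $\eta k$. Also,
$$\mathbb E[N^{-2};N\ge1]\le6\,\mathbb E\frac1{(N+1)(N+2)}\le\frac6{(\eta k)^2}.$$
By Cauchy–Schwarz, both expectations in the bound on the charge are $O(K^{-1/4})$. So is $ke^{-\eta k}$, because $k\ge K$.

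The two phases together cost at most $2f+3R+O(K^{-1/4})(f+R)$ per cluster. ∎

## 5. The classical model: proof of Theorem 3

The bound of 2 in [3] hides the center of a star among many possible centers. We hide centers at two scales. The optimum can then exploit groups that happen to receive many requests, while an online algorithm gains nothing in expectation from any opening.

**The metric.** Let the opening cost be 8, let $G$ be a large integer, and let $n=2G$. The set $X$ consists of $G$ groups of $2n^2$ points each. Distinct points of $X$ are at distance 2 if they share a group, and at distance 4 otherwise. Add two kinds of points.

* For each $I\subseteq X$ with $|I|\le n$, a *global hub* at distance 2 from the points of $I$ and 4 from the rest of $X$.
* For each group and each subset $J$ of it with $|J|\le n$, a *local hub* at distance 1 from the points of $J$, 2 from the rest of that group, and 4 from the other groups.

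Every hub $z$ and all $x,x'\in X$ satisfy
$$|d(z,x)-d(z,x')|\le d(x,x')\le d(z,x)+d(z,x').$$
So the shortest-path completion is a metric that preserves all the stated distances. Every point of this metric is a site. The $n$ requests are independent and uniform on $X$.

**Online cost.** Define the *saving* of a site $z$ on a request $x$ as $4-d(z,x)\in[0,4]$. Outside a set of at most $n$ points of $X$, the saving of $z$ is at most 2 on one group and is 0 on all other groups. Its expected saving on a fresh request is therefore at most
$$\frac2G+\frac{4n}{2n^2G}=\frac{4(n+1)}{n^2}.$$

The total connection cost is at least $4n$ minus the savings of all opened sites on the requests served while they are open. A newly opened site saves at most 4 on the current request. Given the history, its expected total saving on later requests is at most $4(n+1)(n-1)/n^2<4$. Since it costs 8, summing over all openings gives
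$$\mathbb E[\mathrm{ALG}]\ge4n=8G .$$

**Offline cost.** Open the global hub of the set of requested points. A group with $N$ requests can then be served for $2N$, or for $8+N$ by opening its local hub. Hence
$$\mathbb E[\mathrm{OPT}]\le8+G\bigl(4-\mathbb E(N-8)^+\bigr),\qquad N\sim\mathrm{Bin}(2G,1/G).$$
As $G\to\infty$, $N$ converges in distribution to a Poisson variable of mean 2. So for large $G$,
$$\mathbb E(N-8)^+\ge e^{-2}\Bigl(\frac{2^9}{9!}+2\cdot\frac{2^{10}}{10!}\Bigr)-o(1)>0.00026 .$$

Given the multiset of requests, their order is uniformly random. An $\alpha$-competitive algorithm therefore satisfies $\mathbb E[\mathrm{ALG}]\le\alpha\,\mathbb E[\mathrm{OPT}]$ on this distribution. Letting $G\to\infty$ gives
$$\alpha\ge\frac8{4-0.00026}>2.0001 .$$
This proves Theorem 3. ∎
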